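\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\d{{\rm d}}
\def\A{{\mathcal A}}
\def\PP{{\mathcal P}}
\def\y{{\mathbf y}}
\def\ad{{\rm ad}}

\begin{document}

\title{Conservation Laws and Higher Symmetries\\ for the Magma Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the local conservation laws and generalized symmetries, of all orders, of the magma equation with arbitrary analytic viscosity and non-constant analytic permeability. Apart from two cases, the equation is proved to have two, three or four independent conservation laws, which we list, and only Lie point symmetries. The two exceptions are equivalent to the equations which Harris and Clarkson selected by the Painlev\'e test from the power laws with rational exponents. In particular, the viscous fluid conduit equation has exactly two conservation laws, and both families left undecided by Harris are settled.
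\end{abstract}

\section{Introduction}

In the models of Scott and Stevenson \cite{SS} and McKenzie \cite{McK}, the ascent of melt through a creeping rock matrix is governed by a single equation for the porosity $\phi$. With permeability $k(\phi)$ and effective matrix viscosity $\eta(\phi)$, it reads
\begin{gather}
\phi_t+\big\{k(\phi)\big[1-(\eta(\phi)\phi_t)_x\big]\big\}_x=0. \label{magma}
\end{gather}
The usual constitutive relations are the power laws
\begin{gather}
k=\phi^n,\qquad \eta=\phi^{-m}, \label{power}
\end{gather}
and the choice $m=1$, $n=2$ is known as the conduit equation. The solitary waves collide almost elastically, and so it has long been asked when (\ref{magma}) is integrable.

Barcilon and Richter \cite{BR} found two conservation laws for $m=0$, $n=3$. Harris \cite{H} made a systematic search for general exponents. As summarized in \cite{HC}, this gave two laws in general but left the number undetermined on the lines $m=1$ and $m=n+1$. The first line contains the conduit equation. That equation is sometimes said to have exactly two laws \cite{MH}, but Johnson and Perkins \cite{JP} point out that this appears to be unknown. Mindu and Mason \cite{MM} recovered the known laws, and treated exponential constitutive relations, using multipliers which depend on $\phi$ and its spatial derivatives.

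Harris and Clarkson \cite{HC} applied the Painlev\'e test to the similarity reductions for rational $m$ and $n$. The only nonlinear equations to survive were those with $(m,n)=(0,-1)$ and $(\frac12,-\frac12)$, which they related to the Hirota--Satsuma equation \cite{HS} and to a pumped Maxwell--Bloch equation \cite{CMM}. The rejection of the other pairs rests on the conjectured link between integrability and the Painlev\'e property, and it does not bound the number of conservation laws or symmetries.

In this paper, we prove that these are, up to affine changes of variables, the only cases with infinitely many local conservation laws, and the only cases with even one higher symmetry. We allow arbitrary analytic $k$ and $\eta$, with $k$ non-constant, and the densities, fluxes and symmetries may depend on $x$, $t$ and derivatives of any order. In every other case we give a basis for the conservation laws. For the power laws (\ref{power}) the outcome is shown in Table~\ref{tab1}. The extra laws for $m+n=0$ are absent from the count quoted in \cite{HC}; their fluxes are quadratic in $\phi_t$ and $\phi_{xt}$.

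\begin{table}[ht]\centering
\caption{Results for the power laws (\ref{power}), with $m$ and $n$ real and $n\neq0$.}\label{tab1}
\vspace{1mm}
\begin{tabular}{lcc}\hline
$m$, $n$ & conservation laws & higher symmetries\\ \hline
$(m,n)=(0,-1)$ or $(\frac12,-\frac12)$ & infinitely many & yes\\
$(m,n)=(1,-1)$ & 4 & none\\
other pairs with $m=n+1$ or $m=-n$ & 3 & none\\
all remaining pairs & 2 & none\\ \hline
\end{tabular}
\end{table}

Lists which are complete to all orders are known for some evolution equations; see for example Vodov\'a \cite{V}. Equation (\ref{magma}) is instead a third order hyperbolic equation, of the type whose integrable examples are studied by Adler and Shabat \cite{AS} and by Rasin and Schiff \cite{RS}, and so high derivatives must be excluded in two directions. We borrow the use of characteristic vector fields from Zhiber and Shabat \cite{ZS} and Leznov, Smirnov and Shabat \cite{LSS}, and formal symmetries and canonical densities from the symmetry approach \cite{MSS}.

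The full result is stated in Section~\ref{sec2}. Time derivatives are eliminated in Section~\ref{sec3} and space derivatives in Section~\ref{sec4}. The two remaining cases are considered in Section~\ref{sec5}.

\section{Conservation laws and determining equations}\label{sec2}

Let $k$ and $\eta$ be positive and real analytic on an interval. Setting
\[
u=\int\eta\,\d\phi,\qquad \phi=f(u),\qquad g(u)=1/k,\qquad h(u)=f'(u)=1/\eta,
\]
we can write (\ref{magma}) as
\begin{gather}
u_t=p,\qquad p_x=1-g(u)q,\qquad q_x=-h(u)p. \label{sys}
\end{gather}
Two normalizations will be used. If $h/g$ is constant, rescaling $q$ gives $h=g$. If $g$ is affine and non-constant, an affine change of $u$ together with a rescaling of $t$ gives $g=u$.

Coordinates on (\ref{sys}) and its differential consequences are
\[
x,\qquad t,\qquad u_j=D_x^ju,\qquad \y_j=D_t^j(p,q)^{\rm T},\qquad j\ge0,
\]
where $D_x$ and $D_t$ are the total derivatives. All functions are smooth and depend on finitely many of these. We write $\partial_j=\partial/\partial u_j$, and $\A$ for the functions which are independent of all the $\y_j$.

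A conservation law is a pair $(\rho,\sigma)$ with $D_t\rho=D_x\sigma$, taken modulo the trivial pairs $(D_xG,D_tG)$. Five laws are given in Table~\ref{tab2}, each of which is checked by a single differentiation. There
\[
\Gamma=\int g\,\d u,\qquad E=\tfrac12u_1^2+\int h\Gamma\,\d u,\qquad W=\int u(uh+f)\,\d u .
\]
In the last row $\Gamma=g/\kappa$, and $\sigma_*$ is the flux of $u$, which is $-q/h$ if $h$ is constant and is given by law 4 if $h/g$ is constant.

\begin{table}[ht]\centering
\caption{Conservation laws of (\ref{sys}); $\lambda$ and $\kappa$ are non-zero constants.}\label{tab2}
\vspace{1mm}\small
\begin{tabular}{llll}\hline
& condition & $\rho$ & $\sigma$\\ \hline
1 & none & $f$ & $-q$\\[3pt]
2 & none & $E$ & $u-\Gamma q$\\[3pt]
3 & $g''=0$ (with $g=u$) & $\frac12u_2^2+\frac12(2uh+f)u_1^2+\int hW\,\d u$ & $uhu_1p-(\frac12u_1^2+W)q+uf$\\[3pt]
4 & $h=\lambda g$ & $u$ & $\frac12(p^2-q^2/\lambda)$\\[3pt]
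5 & $g'=\kappa g$, and & $xE+tu$ & $x(u-\Gamma q)+t\sigma_*+(x-p)/\kappa$\\
& $h$ or $h/g$ constant &&\\ \hline
\end{tabular}
\end{table}

We call the equation \emph{exceptional} if $g$ is affine and non-constant and either $h$ or $h/g$ is constant. In the original variables these two cases are
\begin{alignat*}{3}
&{\rm (I)}\quad && k=k_0|\phi-\phi_0|^{-1},\qquad && \eta=\eta_0,\\
&{\rm (II)}\quad && k=k_0|\phi-\phi_0|^{-1/2},\qquad && \eta=\eta_0|\phi-\phi_0|^{-1/2}.
\end{alignat*}

\begin{theorem}\label{thm}
Suppose that $k$ is not constant.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] If \eqref{magma} is not exceptional, then the laws in Table~{\rm\ref{tab2}} whose conditions hold form a basis for its local conservation laws, and every generalized symmetry is a Lie point symmetry.
\item[\rm(b)] If \eqref{magma} is exceptional, then it has infinitely many independent local conservation laws and a generalized symmetry which is not a point symmetry.
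\end{enumerate}
\end{theorem}

For the power laws with $n\ne0$ we have $g=\phi^{-n}$, $h=\phi^m$ and $g'=-n\phi^{m-n-1}$. Thus $g''=0$ means $m=n+1$, while $h$, $h/g$ and $g'/g$ are constant when $m=0$, $m=-n$ and $m=1$ respectively. This gives Table~\ref{tab1}.

A generalized symmetry, in evolutionary form, is a solution $(U,P,Q)$ of the linearized system
\begin{gather}
D_tU=P,\qquad D_xP=-gQ-g'qU,\qquad D_xQ=-hP-h'pU. \label{sym}
\end{gather}
The characteristic $(\gamma,-A,-B)$ of a conservation law satisfies the adjoint system
\begin{gather}
D_t\gamma=-g'qA-h'pB,\qquad D_xA=hB+\gamma,\qquad D_xB=gA, \label{cosym}
\end{gather}
whose solutions $(\gamma,A,B)$ we call cosymmetries. In the variables $x\pm t$ the system (\ref{sys}) has Kovalevskaya form, so a conservation law is trivial if and only if its characteristic vanishes on solutions \cite[Theorem~4.26]{O}. It therefore suffices to solve (\ref{sym}) and (\ref{cosym}). If $\rho\in\A$ and $\sigma$ is independent of $\y_1,\y_2,\dots$, then integration by parts gives $\gamma=\delta\rho/\delta u$. From this we see that the laws of Table~\ref{tab2} which hold for a given equation are independent.

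We work on a product of coordinate intervals on which $g'\neq0$. Nothing is lost, because the zeros of $g'$ are isolated and the listed characteristics are analytic. Relations between $g$ and $h$ extend by analyticity, so in deriving them we may shrink the domain and divide by any function which is not identically zero.

\section{Dependence on time derivatives}\label{sec3}

In this section, we prove the following.

\begin{proposition}\label{prop}
Suppose that the equation is not exceptional, and take $h=g$ if $h/g$ is constant. Then every symmetry has $U-\tau(t)p\in\A$ for some function $\tau$. Every cosymmetry is the sum of $c(t)(1,p,-q)$ and an element of $\A^3$, where $c=0$ unless $h=g$.
\end{proposition}

\subsection{A linear system}

We introduce the matrices
\[
M=\begin{pmatrix}0&-g\\-h&0\end{pmatrix},\qquad L=\begin{pmatrix}-g'q&0\\-h'p&0\end{pmatrix}.
\]
Then $D_x\y_j=D_t^j\big[(1,0)^{\rm T}+M\y_0\big]$, and the Jacobians of this vector with respect to $\y_j$, $\y_{j-1}$ and $\y_{j-2}$ are
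\begin{gather}
M,\qquad jpM'+L,\qquad \tbinom j2D_t^2M+jD_tL. \label{jac}
\end{gather}

\begin{lemma}\label{lem1}
Let $F$ take values in the tensors of some fixed type over $\mathbb R^2$, and let $\pi$ be the natural action of $\mathfrak{sl}_2$ on these.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] If $D_xF=\pi(M)F$, then $F$ depends only on $t$ and $\pi(M(u))F=0$ for all $u$. If the rank is odd, then $F=0$.
\item[\rm(b)] Suppose that the rank is even and that $D_xF-\pi(M)F$ is affine in $p$ and $q$, with coefficients depending on $x$, $t$, $u$. Then $F$ is a polynomial of degree at most two in $p$ and $q$, with coefficients depending on $x$, $t$, and {\rm(a)} applies to its Hessian.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $F$ is independent of every $u_j$, since otherwise $D_xF$ would contain a higher $u_j$ than the other terms. Let $F$ depend on $x,t,\y_0,\dots,\y_N$.

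(a) On such functions $D_x=\partial_x+X(u)$, where $X(u)$ is a polynomial vector field on $\mathbb R^{2N+2}$. Fix $u$. The operators $\partial_x+X-\pi(M)$ and $X'-\pi(M')$ annihilate $F$, and hence so do their commutators
\[
\ad_X^jX'-\pi\big((-\ad_M)^jM'\big),\qquad j\ge0.
\]
The odd polynomial $\psi(s)=s(s^2-4gh)$ annihilates $\ad_M$. Therefore the vector fields $\ad_X^j\psi(\ad_X)X'$ annihilate $F$.

We evaluate these fields at the uniform state $\y_0=(0,1/g)^{\rm T}$, $\y_1=\dots=\y_N=0$, where $X$ vanishes. Their values are $(-J)^j\psi(-J)X'$, where $J$ is the Jacobian of $X$ and $X'=(-g'/g,0,\dots,0)^{\rm T}$. The matrix $J$ is block bidiagonal, with $M$ on the diagonal and ${\rm diag}(-g'/g,0)$ below it. Its eigenvalues are $\pm\sqrt{gh}$, so $\psi(-J)$ is invertible. A left eigenvector $(\alpha_0,\beta_0,\dots,\alpha_N,\beta_N)$ with eigenvalue $\mu$ satisfies
\[
-g\alpha_i=\mu\beta_i,\qquad -h\beta_i-(g'/g)\alpha_{i+1}=\mu\alpha_i,\qquad \alpha_{N+1}=0,
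\]
so $\alpha_0=0$ would force it to vanish. Thus no left eigenvector annihilates $X'$, and $X'$ is a cyclic vector for $J$; this is the controllability test of Hautus \cite{Hau}. Our polynomial vector fields therefore span at one point, and hence on a dense set. It follows that $F=F(x,t)$.

Now $F_x=\pi(M(u))F$ for all $u$. The subspace of those $\xi\in\mathfrak{sl}_2$ for which $\pi(\xi)F$ vanishes identically contains $M'\ne0$ and is stable under every $\ad_{M(u)}$. If $h/g$ is constant, it contains $M$, which is proportional to $M'$. Otherwise the $M(u)$ generate $\mathfrak{sl}_2$, so the subspace is a non-zero ideal and again contains $M$. Finally, for odd rank the eigenvalues of $\pi(M)$ are odd multiples of $\sqrt{gh}$, so $F=0$.

(b) If $N\ge1$, then by (\ref{jac}) the odd rank tensor $\partial F/\partial\y_N$ satisfies the equation in (a), and so vanishes. Hence we may take $N=0$, and two differentiations with respect to $\y_0$ show that the Hessian satisfies the equation in (a).
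\end{proof}

The argument for (b) also shows that the flux of any conserved density $\rho\in\A$ is independent of $\y_1,\y_2,\dots$. Hence $\gamma=\delta\rho/\delta u$ for every such density.

Both (\ref{sym}) and (\ref{cosym}) will be put in the form
\begin{gather}
D_xY=MY+\mathbf bV,\qquad D_tV=\mathbf cY. \label{common}
\end{gather}
For a symmetry we set $\epsilon=0$ and take $V=U$, $Y=(P,Q)^{\rm T}$, $\mathbf b=M'\y_0$ and $\mathbf c=(1,0)$. For a cosymmetry we set $\epsilon=1$ and $V=\gamma$; the vector $Y$ is chosen below, with $\mathbf b$ constant and $\mathbf c$ depending on $u$, $p$, $q$. We write $\tilde L=\mathbf{bc}$, so that $\tilde L=L$ if $\epsilon=0$.

Suppose that $\y_N$, with $N\geq1$, is the highest $\y_j$ on which $Y$ depends, and let $R_i=\partial Y/\partial\y_{N-i}$. The second equation in (\ref{common}) shows that $V$ is independent of $\y_j$ for $j\ge N$. It also gives $\partial V/\partial\y_{N-1}=\mathbf cR_0$ and, if $N\ge2$, $\partial V/\partial\y_{N-2}=\mathbf cR_1-D_t(\mathbf cR_0)$. Differentiating the first equation and using (\ref{jac}), we obtain
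\begin{subequations}
\begin{gather}
D_xR_0=[M,R_0],\label{E0}\\
D_xR_1=[M,R_1]+\tilde LR_0-R_0(NpM'+L),\label{E1}\\
D_xR_2=[M,R_2]+\tilde LR_1-\mathbf bD_t(\mathbf cR_0)-R_1\big((N-1)pM'+L\big)-R_0\big(\tbinom N2D_t^2M+ND_tL\big),\label{E2}
\end{gather}
\end{subequations}
the last for $N\ge2$. When $\epsilon=0$, the term $M'U$ must be added to (\ref{E1}) if $N=1$ and to (\ref{E2}) if $N=2$. We shall show that $R_0=\tau(t)I$ and that $N+\epsilon\ge2$ is impossible.

\subsection{Non-constant $h/g$}

Here (\ref{E0}) and Lemma~\ref{lem1} give $R_0=\tau(t)I$ at once. For a cosymmetry we take $Y=(B,-A)^{\rm T}$, so that $\mathbf b=(0,-1)^{\rm T}$ and $\mathbf c=(-h'p,g'q)$. Suppose that $N+\epsilon\ge2$, and write the traceless part of $R_1/\tau$ as $\left(\begin{smallmatrix}b&a\\ d&-b\end{smallmatrix}\right)$. Then (\ref{E1}) becomes
\[
D_xa-2gb=Ng'p,\qquad D_xb-ha+gd=\epsilon g'q,\qquad D_xd+2hb=(N+2\epsilon)h'p.
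\]
By Lemma~\ref{lem1}(b), the quadratic part of $(a,b,d)$ is $\mathfrak{sl}_2$-invariant, and so it equals $c(t)(p^2,-pq,-q^2)$. We write the rest of $a$ as $a_1p+a_2q+a_0$, and similarly for $b$ and $d$. Among the equations for the coefficients are
\begin{subequations}
\begin{alignat}{2}
&a_{2,x}-g(a_1+2b_2)=0,\qquad && a_1+a_{0,x}-2gb_0=0,\label{ga}\\
&b_{1,x}-h(a_1+b_2)+gd_1=0,\qquad && d_{2,x}-gd_1+2hb_2=0,\label{gb}\\
&d_{1,x}+h(2b_1-d_2)=(N+2\epsilon)h',\qquad && b_1+b_{0,x}-ha_0+gd_0=0,\label{gc}\\
&2c+a_{1,x}-ha_2-2gb_1=Ng',\qquad && -c+b_{2,x}-ha_2+g(d_2-b_1)=\epsilon g'.\label{gd}
\end{alignat}
\end{subequations}
Since $g$ is not constant, (\ref{ga}) gives $a_1=-2b_2$ and $b_0=0$. Eliminating $h$ from (\ref{gb}) then gives $d_1=0$. By (\ref{gc}), $h'=\kappa h$, where $\kappa=(2b_1-d_2)/(N+2\epsilon)$ must be constant. Adding twice the second equation of (\ref{gd}) to the first yields
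\[
g'+2\kappa g=-\frac{3a_2}{N+2\epsilon}\,h .
\]
If $\kappa=0$, this is case (I). Otherwise $g=c_1h+c_2h^{-2}$, with $c_2\neq0$ because $h/g$ is not constant. Then $1$, $g$ and $h$ are linearly independent, and (\ref{gc}) gives $b_1=0$. Now (\ref{gd}) makes $g'$ a combination of $1$ and $h$, which contradicts $c_2\ne0$.

\subsection{Constant $h/g$}

Now $h=g$, and $g''\not\equiv0$ since (II) is excluded. For a cosymmetry we take $Y=(A,-B)^{\rm T}$, so that $\mathbf b=(1,0)^{\rm T}$ and $\mathbf c=g'(-q,p)$. We change basis to $v=p+q$, $w=p-q$, and likewise for $Y$. Then $D_xv=1-gv$, $D_xw=1+gw$, $M={\rm diag}(-g,g)$ and
\[
L=\frac{g'}2\begin{pmatrix}-v&-v\\ w&w\end{pmatrix},\qquad \tilde L=L+\epsilon g'p\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For an integer $j$, Lemma~\ref{lem1}(a) says that a solution of $D_xF=jgF$ depends only on $t$, and vanishes unless $j=0$. In particular $R_0={\rm diag}(\tau_1(t),\tau_2(t))$. The extra term $M'U$ is diagonal, so it never affects the off-diagonal equations.

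The $(1,2)$ entry $z$ of $R_1$ satisfies $(D_x+2g)z=\frac12(\tau_1-\tau_2)g'v$. By Lemma~\ref{lem1}(b), $z=c(t)v^2+z_1v+z_2w+z_0$. The terms in $w$ give $z_2=0$, the terms free of $v$ and $w$ give $z_0=z_1=0$, and there remains $4c=(\tau_1-\tau_2)g'$. As $g'$ is not constant, $\tau_1=\tau_2=\tau$. The off-diagonal equations in (\ref{E1}) are now homogeneous, so $R_1$ is diagonal.

Suppose that $N+\epsilon\ge2$. The diagonal entries of $R_1$ have $x$-derivatives $\pm(N+\epsilon)\tau g'p$, so $D_x\Omega=g'p$ for some $\Omega$. By Lemma~\ref{lem1}(b), $\Omega=\frac12\alpha vw+\omega_1v+\omega_2w+\omega_0$, and
\[
g'=\alpha+2\omega_{1,x}-2g\omega_1=\alpha+2\omega_{2,x}+2g\omega_2,\qquad \omega_1+\omega_2+\omega_{0,x}=0.
\]
Hence $g'=\alpha+\beta g$ with constants $\alpha$ and $\beta\ne0$. Up to added functions of $t$,
\[
\Omega=\tfrac12\alpha vw+\tfrac12\beta(w-v),\qquad R_1=(N+\epsilon)\tau\,{\rm diag}(\Omega,-\Omega).
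\]

If $N=1$, then $R_1$ is a Jacobian with respect to $(v,w)$. Since it is diagonal, its first entry must be independent of $w$, which is false.

If $N\ge2$, let $z$ now be the $(1,2)$ entry of $2R_2/((N+\epsilon)\tau)$. Equation (\ref{E2}) gives
\[
(D_x+2g)z=D_t(g'v)+\big(2\Omega+c(t)\big)g'v
\]
for some function $c$. As in the proof of Lemma~\ref{lem1}(b), $z$ depends only on $x$, $t$, $v$, $w$ and $v_t$. Its derivative $\zeta$ with respect to $v_t$ solves $(D_x+g)\zeta=g'$, and by Lemma~\ref{lem1}(a) the only solution is $\zeta=\beta+\alpha v$. Thus $z=(\beta+\alpha v)v_t+Z(x,t,v,w)$, where
\[
(D_x+2g)Z=(\alpha+\beta g)F,\qquad F=\tfrac12\alpha v^3+\tfrac32\alpha v^2w+2\beta vw+cv .
\]
The fourth derivatives of $Z$ in $v$ and $w$ satisfy homogeneous equations, so $Z$ is a polynomial in $v$ and $w$. Separating the terms in $g$ gives
\[
(2-v\partial_v+w\partial_w)Z=\beta F,\qquad (\partial_x+\partial_v+\partial_w)Z=\alpha F.
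\]
By the first equation, the coefficients of $w$, $w^2$ and $vw$ in $Z$ are $0$, $0$ and $\beta^2$. The coefficient of $w$ in the second then gives $\beta^2=0$, a contradiction.

\subsection{Proof of Proposition~\ref{prop}}

For a symmetry we have shown that $Y$ is independent of $\y_2,\y_3,\dots$ and that $\partial Y/\partial\y_1=\tau(t)I$, where possibly $\tau=0$. Hence $U-\tau p\in\A$.

For a cosymmetry, $Y$ is independent of $\y_1,\y_2,\dots$, so $\gamma\in\A$ and $\partial Y/\partial\y_0$ satisfies (\ref{E0}). Thus $A_p$, $A_q$, $B_p$ and $B_q$ depend only on $t$. Since $D_t\gamma$ is affine in $p$ and $q$, the first equation of (\ref{cosym}) gives $A_q=0$. The third gives $B_p=0$ and $gA_p+hB_q=0$, which completes the proof.

\section{Dependence on space derivatives}\label{sec4}

Throughout this section the equation is not exceptional. We subtract $(\tau p,D_t(\tau p),D_t(\tau q))$ from a symmetry and $c(1,p,-q)$ from a cosymmetry, keeping the same letters for the remainders. Then $U,\gamma,A,B\in\A$, and (\ref{sym}) and (\ref{cosym}) still hold, except that
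\begin{gather}
D_xP=-gQ-g'qU-\tau'(t),\qquad D_t\gamma=-g'qA-h'pB-c'(t). \label{red}
\end{gather}
We let $V$ stand for $U$ or $\gamma$. Its order $N$ is now the index of the highest $u_j$ on which it depends.

\subsection{Polynomial form}

We give $u_j$ weight $j$, $p$ weight $-1$, and $x$, $t$, $q$ weight zero. Then $D_x$ raises weights by at most one. On a polynomial in $u_1,u_2,\dots$ of positive weight, it raises the weight by exactly one. Since $D_tu_j=D_x^jp$ is affine in $p$ and $q$, we have $D_t=X_0+pX_1+qX_2$ on $\A$, where
\begin{gather}
X_0=\partial_t+\partial_1+\cdots,\qquad X_1=\partial_0+\cdots,\qquad X_2=-\sum_{j\ge1}D_x^{j-1}(g)\,\partial_j+\cdots. \label{X}
\end{gather}
The omitted terms lower the weight by at least $3$, $2$ and $3$ respectively. Let $\PP_s$ consist of the finite sums of terms $t^iF$, where $F$ is a polynomial in $u_1,u_2,\dots$ of weight at most $s-i$ with coefficients depending on $x$ and $u$.

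\begin{lemma}\label{lem2}
Let $G\in\A$ and $s\ge0$. If $X_1G\in\PP_s$ and $X_0G,X_2G\in\PP_{s-1}$, then $G\in\PP_s$. If $D_tG=0$, then $G$ depends only on $x$.
\end{lemma}

\begin{proof}
The field $\Xi=X_0+X_2/g$ annihilates $u$ and $u_1$ and maps $\PP_i$ to $\PP_{i-1}$. For $j\geq1$, its coefficient of $\partial_{j+1}$ is $-(g'/g)u_j$ plus terms of lower order. Put
\[
Z_0=X_1,\qquad Z_1=-X_2/g,\qquad Z_{j+1}=(g/g')[\Xi,Z_j],\quad j\ge1 .
\]
By induction, $Z_j=\partial_j+\sum_{i>j}c_{ji}\partial_i$, where $c_{ji}\in\PP_{i-j}$ is independent of $x$ and $t$. The inductive step uses $\Xi c_{j,j+1}=0$, which holds because $c_{j,j+1}$ depends only on $u$ and $u_1$. Another induction gives $Z_jG\in\PP_{s-j}$. Working down from the order of $G$, we find $\partial_jG\in\PP_{s-j}$ for all $j$, and then $\partial_tG\in\PP_{s-1}$. Hence $G\in\PP_s$. If $D_tG=0$, all these derivatives vanish.
\end{proof}

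We next use formal pseudo-differential operators in $D=D_x$. A subscript $t$ means that $D_t$ is applied to the coefficients, and an asterisk denotes the formal adjoint. The equations
\begin{gather}
DK+gT=-g'q,\qquad DT+hK=-h'p \label{KT}
\end{gather}
determine unique operators $K=-g'qD^{-1}+\cdots$ and $T=-h'pD^{-1}+\cdots$. The coefficients of $D^{-i}$ in $K$ and $K^*$ are affine in $p$ and $q$ and have weight at most $i-1$. For a function of $x$, $t$, $p$, $q$ and the $u_j$, put $\ell(F)=\sum(\partial_jF)D^j+F_pK+F_qT$. By (\ref{KT}) and the chain rule, $\ell(D_xF)=D\ell(F)$, and $\ell(D_tF)=\ell(F)_t+\ell(F)K$ for $F\in\A$.

For a symmetry let $R=\ell(U)$. Applying $\ell$ to the equations for $P$ and $Q$ and comparing with (\ref{KT}) shows that $\ell(P)-KR$ and $\ell(Q)-TR$ have negative order. Hence
\begin{gather}
\nabla R:=R_t+RK-KR\quad\mbox{has negative order}. \label{fs}
\end{gather}
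For a cosymmetry let $S=\ell(\gamma)$. Then $D\ell(A)-h\ell(B)=S+h'B$ and $D\ell(B)-g\ell(A)=g'A$. The adjoints of (\ref{KT}) therefore give $g'q\,\ell(A)+h'p\,\ell(B)=K^*(S+h'B)+T^*g'A$, and so
\begin{gather}
\tilde\nabla S:=S_t+SK+K^*S=-(g''qA+h''pB)-H-H^*,\qquad H=h'BK+g'AT. \label{fc}
\end{gather}
Note that $H+H^*$ has order at most $-2$.

Consider the coefficient of $D^j$, $j\ge1$, in (\ref{fs}) or (\ref{fc}). It expresses $D_t\partial_jV$ in terms of the $\partial_iV$ with $i>j$. For $j=N$ it gives $D_t\partial_jV=0$, and the same holds for $j=N-1$ because $K$ and $-K^*$ have the same leading term. Lemma~\ref{lem2} and downward induction now give $\partial_jV\in\PP_{N-j}$ for $j\geq1$. Thus \emph{$V$ is a polynomial in $u_1,\dots,u_N$ of weight $N$}, with coefficients depending on $x$, $t$, $u$. For $N\ge2$, the derivatives $\partial_NV$ and $\partial_{N-1}V$ depend only on $x$.

\subsection{Dominant terms}\label{sec42}

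We show that $N\ge3$ forces $g''=0$. A bar will denote the terms of highest weight. The function $\partial_tV$ solves equations of the same form as $V$ and has order at most $N-2$, so its weight is at most $N-2$.

For a cosymmetry, (\ref{red}) reads $X_0\gamma=-c'$, $X_1\gamma=-h'B$ and $X_2\gamma=-g'A$. It follows from this and (\ref{cosym}) that $A$ and $B$ are polynomials of weights $N-1$ and $N-2$.

For a symmetry, write $P=P_0+pP_1+qP_2$ with $P_i=X_iU$, and similarly for $Q$. Then
\begin{alignat*}{2}
&D_xP_2-gP_1=-gQ_2-g'U,\qquad && D_xQ_1-hQ_2=-hP_1-h'U,\\
&D_xP_1-hP_2=-gQ_1,\qquad && D_xQ_2-gQ_1=-hP_2,\\
&D_xQ_0+Q_1=-hP_0,\qquad && D_xP_0+P_1=-gQ_0-\tau'.
\end{alignat*}
All six functions are polynomials. By (\ref{X}), $P_1$ has weight at most $N$, and $P_0$ and $P_2$ have weight at most $N-1$. The first line bounds the weight of $Q_2$ by $N$ and that of $Q_1$ by $N-1$. The other lines then bound the weights of $P_1$, $Q_2$, $Q_0$ and $P_0$ by $N-2$.

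In both cases, therefore, $X_0V$ and $X_1V$ have weight at most $N-2$, and (\ref{X}) gives $\partial_0\bar V=\partial_1\bar V=0$. At highest weight $x$ is only a parameter. We fix it and rescale, so that $\bar V=u_N+\cdots$ is a polynomial in $u_2,\dots,u_N$ with constant coefficients. The part of $-X_2V$ of weight $N-1$ is
\[
\Theta=D_x^{N-1}(g)+\sum_{2\le j<N}D_x^{j-1}(g)\,\partial_j\bar V .
\]
For a symmetry, $D_x\Theta=g'\bar V$. For a cosymmetry, $\Theta=g'\bar A$ and $D_x\bar A=\bar V$. Since $[\partial_0,D_x]=0$ and $[\partial_1,D_x]=\partial_0$, the last equation shows that $\bar A$ is also independent of $u$ and $u_1$.

Put $l=N-\epsilon\ge2$. In either case the coefficient of $u_1^l$ gives $g^{(l)}=0$. If $l\ge3$, the coefficient of $u_1u_{l-1}$ gives $g''=\kappa g'$ for a constant $\kappa$, and then $\kappa^{l-1}g'=0$. Hence $g''=0$.

With $g=u$, a cosymmetry of order three would have $D_x\bar B=uu_2$. This is not a total derivative, so there is no such cosymmetry.

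\subsection{Canonical densities}\label{sec43}

In this subsection $g=u$. We put $\theta=uu_2-\frac12u_1^2$, and write $\simeq$ for equality modulo $D_t\A$. In particular, $F(u)p\simeq0$ for any function $F$.

\begin{lemma}\label{lem3}
If $\mu(u)\theta p+c(x)q\simeq0$, then $\mu=c=0$.
\end{lemma}

\begin{proof}
Suppose that the expression equals $D_tG$. By Lemma~\ref{lem2}, $G\in\PP_2$, so $\partial_2G=e(x,u)$. The terms in $q$ give $\partial_1G=-(c+eu_1)/u$. The terms free of $p$ and $q$ give $\partial_tG+\partial_1G=0$, and applying $\partial_1$ to this shows that $e=0$. The terms in $p$ now read $\partial_0G=\mu\theta$, so $\mu=0$. Finally $c/u^2=\partial_0\partial_1G=0$.
\end{proof}

Given $\rho_1,\dots,\rho_{j-1}\in\A$, define $\Lambda=D+O(D^{-1})$ by $D=\Lambda+\sum_{i=1}^{j-1}\rho_i\Lambda^{-i}$. Expand $K=\sum\sigma_i\Lambda^{-i}$ and $T=\sum\nu_i\Lambda^{-i}$. Then (\ref{KT}) gives $\sigma_1=-q$, $\nu_1=-h'p$ and, for $1\le i<j$,
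\begin{gather}
\sigma_{i+1}=-D_x\sigma_i-\sum_{l=1}^{i-1}\rho_l\sigma_{i-l}-u\nu_i,\qquad
\nu_{i+1}=-D_x\nu_i-\sum_{l=1}^{i-1}\rho_l\nu_{i-l}-h\sigma_i. \label{rec}
\end{gather}
Applying the derivation $\nabla$ to the definition of $\Lambda$, we obtain
\[
\nabla\Lambda+\sum\rho_i\nabla(\Lambda^{-i})=\sum(D_x\sigma_i)\Lambda^{-i}-\sum(D_t\rho_i)\Lambda^{-i}.
\]
We shall choose the $\rho_i$ so that $D_t\rho_i=D_x\sigma_i$ for $i<j$. Then $\nabla\Lambda=(D_x\sigma_j)D^{-j}+\cdots$.

\begin{lemma}\label{lem4}
Let $R=\sum_{i\le d}r_i\Lambda^i$ with $r_i\in\A$, and suppose that $\nabla R$ has order less than $d-j$. Then $r_i$ depends only on $x$ for $i\ge d-j$ and is constant for $i\ge d-j+2$. Modulo $D_t\A$, the coefficient of $D^{d-j-1}$ in $\nabla R$ is $d\,r_dD_x\sigma_j+c(x)q$ for some function $c$.
\end{lemma}

\begin{proof}
For $r\in\A$ we have $\nabla r=D_tr-q(D_xr)D^{-2}+\cdots$, and $\nabla r=0$ if $r$ is constant. Also $\sum r_i\nabla(\Lambda^i)=d\,r_d(D_x\sigma_j)D^{d-j-1}+\cdots$. Working down from $i=d$ to $i=d-j$, the coefficient of $D^i$ gives $D_tr_i=q\,r_{i+2}'(x)$. By Lemmas~\ref{lem3} and~\ref{lem2}, $r_{i+2}$ is constant and $r_i=r_i(x)$. The next coefficient is then as stated.
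\end{proof}

We need two values of $j$. For each we also compute $\tilde\nabla S_4$, where $S_4=\ell(\gamma_4)$ comes from law~3, whose cosymmetry is
\[
\gamma_4=u_4-(2uh+f)u_2-\tfrac12(2uh+f)'u_1^2+hW,\qquad A_4=u_3-(uh+f)u_1,\qquad B_4=\theta-W.
\]

\begin{description}
\item[(i)] $j=3$, with $h$ arbitrary. From (\ref{rec}),
\begin{gather*}
\rho_1=f,\qquad \sigma_2=(uh'-h)p,\qquad \rho_2=(uh'-h)u_1,\qquad \nu_2=D_xD_th+hq,\\
\sigma_3\simeq h'u_1p+(f-uh)q .
\end{gather*}
Thus $D_x\sigma_3\simeq(h'u_2+h''u_1^2)p-2uh'u_1q+h'u_1$. Subtracting $D_t[h'(uu_2+\frac12u_1^2)]$, and using (\ref{fc}), we find
\begin{gather}
D_x\sigma_3\simeq-h''\theta p,\qquad \tilde\nabla S_4=-e_3+O(D^{-2}),\qquad e_3\simeq h''\theta p. \label{ob3}
\end{gather}

\item[(ii)] $j=5$, with $h=au+b$ and $f=\frac12au^2+bu$. The calculations use
\begin{gather*}
D_tu_1=1-uq,\qquad D_tu_2=uhp-u_1q,\qquad D_tu_3=(3au+2b)u_1p-(u_2+u^2h)q+uh,\\
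D_tu_4=\big[(4au+3b)u_2+3au_1^2+u^2h^2\big]p-\big[u_3+(6au^2+4bu)u_1\big]q+(5au+3b)u_1.
\end{gather*}
We have $\sigma_2=-bp$, $\rho_2=-bu_1$, $\nu_2=a+bq$ and
\begin{gather*}
\sigma_3=b-au+(\tfrac12au^2-bu)q,\qquad \nu_3=(af+2bh)p,\\
\rho_3=bu_2-\tfrac12au_1^2-\tfrac18a^2u^4-\tfrac16abu^3,\\
\sigma_4=D_t\omega,\qquad\rho_4=D_x\omega,\qquad \omega=\tfrac12au_1^2-abu^3-b^2u^2,\\
\nu_4=-a(au+4b)u_1p+(3abu^2+2b^2u)q-4abu-3b^2,\\
\sigma_5\simeq(a^2u^2+4abu-b^2)u_1p+\big(bu_2-\tfrac12au_1^2-\tfrac38a^2u^4-\tfrac{19}6abu^3-b^2u^2\big)q\\
\qquad{}+\tfrac12a^2u^3+\tfrac92abu^2+2b^2u .
\end{gather*}
Therefore
\begin{gather*}
D_x\sigma_5\simeq\big[(a^2u^2+3abu-2b^2)u_2+\tfrac12(5a^2u+9ab)u_1^2\big]p+\big(\tfrac52a^2u^2+13abu+b^2\big)u_1\\
\qquad{}+\big[bu_3-au_1u_2-\big(\tfrac52a^2u^3+\tfrac{27}2abu^2+b^2u\big)u_1\big]q .
\end{gather*}
Subtracting the $t$-derivative of
\[
-bu_4+\tfrac12au_2^2+\big(\tfrac32abu^2+b^2u\big)u_2+\big(\tfrac54a^2u^2+9abu+2b^2\big)u_1^2
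\]
leaves $3ab\,\theta p$, apart from a term $F(u)p$.

Since $g''=h''=0$, the right hand side of (\ref{fc}) has order at most $-2$ for every cosymmetry. For $S_4$ we have
\[
H=-a(A_4p+B_4q)D^{-1}+\big[A_4(a+bq)-abB_4p\big]D^{-2}+\cdots.
\]
As $D_x(A_4p+B_4q)=\gamma_4p+A_4$, the coefficient of $D^{-2}$ in $H+H^*$ is
\[
e_5=-a(\gamma_4p-A_4)+2b(A_4q-aB_4p).
\]
By (\ref{cosym}), $A_4q\simeq-aB_4p\simeq-a\theta p$. Also $\gamma_4p-A_4\simeq-b\theta p$, as we see by subtracting the $t$-derivative of
\[
uu_4-u_1u_3+\tfrac12u_2^2-\big(\tfrac52au^3+3bu^2\big)u_2-\tfrac54au^2u_1^2 .
\]
Altogether,
\begin{gather}
D_x\sigma_5\simeq3ab\,\theta p,\qquad \tilde\nabla S_4=-e_5D^{-2}+\cdots,\qquad e_5\simeq-3ab\,\theta p. \label{ob5}
\end{gather}
\end{description}
Note that, when $g=u$, the equation is exceptional precisely if $h=au+b$ with $ab=0$.

\subsection{Conservation laws}

Let $\gamma$ have order $N\ge4$, so that we may take $g=u$. Write $S=S_4R$, where $R$ has order $d=N-4$ and coefficients in $\A$. Then
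\[
S_4\nabla R=\tilde\nabla S-(\tilde\nabla S_4)R .
\]
In cases (i) and (ii) above, $\tilde\nabla S$ and $\tilde\nabla S_4$ have order at most $3-j$. Thus Lemma~\ref{lem4} applies, and the leading coefficient $r_d$ is a non-zero constant. If $d\ge1$, the coefficient of $D^{d-j-1}$ in $\nabla R$ is $r_de_j$, so that
\[
d\,D_x\sigma_j-e_j\simeq c(x)q
\]
for some $c$. For $j=3$, equation (\ref{ob3}) and Lemma~\ref{lem3} give $(d+1)h''=0$. We may then take $j=5$, and (\ref{ob5}) gives $(d+1)ab=0$. The equation would be exceptional, so $N=4$. Subtracting a constant multiple of law 3 lowers the order, and order three has been excluded.

It remains to consider $N\le2$. The last two equations of (\ref{cosym}) show that $B=B(x,t,u)$. With $\alpha=B_u/g$ they give $A=\alpha u_1+B_x/g$ and
\[
\gamma=\alpha u_2+\alpha_uu_1^2+\big(2\alpha_x-g'B_x/g^2\big)u_1+B_{xx}/g-hB .
\]
The equation $X_2\gamma=-g'A$ becomes
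\begin{gather}
\alpha_u=0,\qquad B_x=\alpha_xg^2/g'. \label{low1}
\end{gather}
The equation $X_0\gamma=-c'$ then gives $\alpha_t=0$, so that $B_t$ depends only on $t$, and
\begin{gather}
\alpha_x+c'(t)=hB_t. \label{low2}
\end{gather}
In particular $\alpha_x$ is constant. Recall that $c=0$ unless $h=g$, in which case $h$ is not constant.

If $\alpha_x=0$, then (\ref{low1}) and (\ref{low2}) give $B_x=B_t=c'=0$. Thus $B-\alpha\Gamma$ is constant, and the cosymmetry is a combination of those of laws 1, 2 and, if $h=g$, law 4.

If $\alpha_x\ne0$, differentiating (\ref{low1}) with respect to $u$ gives $(g^2/g')'=g$, so $g'/g$ is constant. By (\ref{low2}), either $h$ is constant, or $c'\neq0$ and hence $h=g$. These are the conditions for law 5, which has $\alpha=-x$. Subtracting a multiple of it returns us to the case $\alpha_x=0$. This proves the statement about conservation laws in Theorem~\ref{thm}(a).

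\subsection{Symmetries}

Let $U\in\A$ have order $N\ge2$. There are four possibilities, and in the last three we may take $g=u$ by Section~\ref{sec42}.

\begin{description}
\item[(i)] $N$ even. Take law 3 if $g''=0$ and law 2 otherwise. Let its cosymmetry have first component $\gamma_*=\pm u_s+\cdots$, where $s=4$ or $2$. We have just shown that no cosymmetry has order greater than $s$. Applying the full symmetry to this law gives a conserved density equal to $\gamma_*(U+\tau p)$ up to an $x$-derivative. Since $\gamma_*p$ is itself an $x$-derivative, $\gamma_*U\in\A$ is a conserved density. As $N$ and $s$ are even, its variational derivative is $\pm2(\partial_NU)u_{N+s}+\cdots$, a contradiction.

\item[(ii)] $N\geq7$. By (\ref{fs}) and Lemma~\ref{lem4} with $j=3$, we have $ND_x\sigma_3\simeq c(x)q$. Hence $h''=0$ by Lemma~\ref{lem3}; this step needs only $N\ge4$. The same argument with $j=5$ gives $ab=0$, a contradiction.

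\item[(iii)] $N=3$. For a differential operator $C=\sum c_iD^i$ with polynomial coefficients, let $\chi(C)$ be the value of $\partial_1c_0-\partial_0c_1$ at $u_1=u_2=\dots=0$. Then $\chi(R)=0$, because $R=\ell(U)$. Lemma~\ref{lem4} with $j=3$ gives $R=\sum_{i=0}^3r_i\Lambda^i_+$, where the subscript denotes the differential part, the $r_i$ depend only on $x$, and $r_3$ is a non-zero constant. Now
\[
\Lambda_+=D,\qquad\Lambda^2_+=D^2-2\rho_1,\qquad \Lambda^3_+=D^3-3\rho_1D-3(\rho_2+D_x\rho_1).
\]
Thus $\chi(R)=3r_3(h-uh')$, and $h$ is proportional to $u$, a contradiction.

\item[(iv)] $N=5$. As in (ii), $h=au+b$. Lemma~\ref{lem4} with $j=5$ gives $R=\sum_{i=0}^5r_i\Lambda^i_+$, where the $r_i$ depend only on $x$ and $r_5$ is a non-zero constant. The terms of $\rho_i$ have weights of the same parity as $i+1$. Hence in $\Lambda_+^4$ the coefficient $c_1$ has only odd weights and $c_0$ only even weights, so $\chi(\Lambda^4_+)=0$. For $\Lambda^5_+$, omitting terms of weight two or more,
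\[
c_1=5\rho_1^2-5\rho_3,\qquad c_0=-5\rho_4-10D_x\rho_3+5\rho_1(\rho_2+D_x\rho_1).
\]
Substituting from Section~\ref{sec43} gives $\chi(R)=\frac{15}2r_5\,abu^2+3r_3b$. So $ab=0$, a contradiction.
\end{description}

Therefore $N\le1$, and $\partial_1U$ depends only on $x$. The original symmetry has
\[
U=\xi(x)u_x+\tau(t)u_t+\zeta(x,t,u),
\]
which is the evolutionary form of a Lie point symmetry of (\ref{magma}). This completes the proof of Theorem~\ref{thm}(a).

\section{The integrable cases}\label{sec5}

The two exceptional equations are known to be integrable \cite{HC,HS,CMM}. For completeness we derive Theorem~\ref{thm}(b) in the present variables, by standard methods.

\begin{description}
\item[(i)] $g=u$, $h=b$. This includes $m=0$, $n=-1$. The flow of Sawada and Kotera \cite{SK},
\[
U=D_x\Phi,\qquad \Phi=u_4-5buu_2+\tfrac53b^2u^3,
\]
is a symmetry. Indeed
\[
Z=D_t\Phi=(b^2u^2-2bu_2)p+(buu_1-u_3)q+3bu_1
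\]
satisfies $D_x^2Z=buZ-qU$, so (\ref{sym}) holds with $P=D_xZ$ and $Q=-bZ$.

The third order Lax pair (cf.~\cite{HC}) can be written as
\[
\psi_{xxx}=bu\psi_x+z^3\psi,\qquad 3z^3\psi_t=-q\psi_{xx}-bp\psi_x .
\]
The coefficients of the formal series $w=\psi_x/\psi=z+\sum w_iz^{-i}$ are thus conserved densities, and they are polynomials in the $u_j$. For constant $u$ we have $w=zF(bu/z^2)$, where $F(s)^3-sF(s)=1$. Since $F$ is not a polynomial, infinitely many $w_{2i-1}$ reduce to non-zero multiples of $u^i$. Their variational derivatives are linearly independent.

\item[(ii)] $g=u$, $h=au$. This includes $m=\frac12$, $n=-\frac12$. The Lenard recursion for the modified Korteweg--de Vries equation \cite{O77,Mag} provides differential polynomials $B_i$ and variational derivatives $C_i=u_{2i}+\cdots$ of differential polynomials, such that
\[
C_0=u,\qquad C_1=u_2-\tfrac12au^3,\qquad D_xB_i=uD_xC_i,\qquad C_{i+1}=D_x^2C_i-auB_i .
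\]
By (\ref{sys}), $C_{i+1}p=D_x(pD_xC_i+qB_i-C_i)$. Hence the densities whose variational derivatives are $C_1,C_2,\dots$ are all conserved, and they are independent. A third order solution of (\ref{sym}) is
\[
U=D_xC_1,\qquad P=-C_1q-\tfrac12au^2,\qquad Q=a(u_1-C_1p).
\]
\end{description}

\section{Discussion}

We have shown that, for non-constant permeability, the magma equation (\ref{magma}) has five independent local conservation laws, or one higher symmetry, only if it is equivalent to one of the two equations found by Harris and Clarkson \cite{HC}. Thus the Painlev\'e test missed no equation which is integrable in either of these senses, and no further examples arise from irrational exponents or from other analytic constitutive relations. Throughout the physical range $0\le m\le1$, $2\le n\le5$, including the conduit equation, there are exactly two local conservation laws.

The omitted case of constant permeability is degenerate. There $D_t(u_2-gf)=0$, so the equation integrates to an ordinary differential equation in $x$, and every function of $x$ and $u_2-gf$ is a conserved density. Our results concern local quantities only, and we have not classified the symmetries or conservation laws which depend on potentials.

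\end{document}
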